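\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,indentfirst,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,linktocpage]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}[df]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\newtheorem{co}[df]{Corollary}
\newtheorem{lm}[df]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathbb M}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\title{Wightman fields in two dimensions that have no local net of von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\sloppy
\setcounter{section}{-1}
\maketitle

\begin{abstract}
The smeared operators of a Wightman field commute at spacelike distance on a common dense domain. It is an old question whether they are always affiliated with a local net of von Neumann algebras. We show that on two-dimensional Minkowski space the answer is no. We construct a hermitian scalar field that satisfies all the Wightman axioms, including uniqueness of the vacuum, and is associated with no local net, even if one is allowed to extend the operators and enlarge the Hilbert space. The obstruction is an inequality between correlation functions which follows from strong commutativity but not from the axioms.

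For any $s>1$ the field can be chosen so that $\|\phi(f)^n\Omega\|\leq C_f^n(n!)^s$. For $s=1$ this bound guarantees a net by a theorem of Borchers and Zimmermann, so their exponent is optimal. We also show that the absence of a net is generic in the sense of Baire. In particular, every hermitian scalar Wightman field in two dimensions is a limit of Wightman fields without a net.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection*{Wightman fields and local nets: two meanings of locality}

In the Wightman axioms, locality is the identity $\phi(f)\phi(g)=\phi(g)\phi(f)$ for test functions with spacelike separated supports. It is an identity between unbounded operators on a dense domain. In the Haag--Kastler axioms, locality means that the von Neumann algebras of spacelike separated regions commute. The question treated in this paper is whether a theory of the first kind always gives one of the second kind. Three points are needed to state it properly.\\

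1. Two essentially self-adjoint operators can commute on a common invariant core while their spectral projections do not commute \cite{Nel59}. A positive answer would therefore have to use the other axioms, such as the spectrum condition.

2. The axioms do not say that $\phi(f)$ is essentially self-adjoint, and there are several ways to relate a field to a net. One may ask that the closures of the smeared fields generate a local net. This is called \textbf{strong locality} in \cite{CKLW18}. One may ask only that suitable closed extensions be affiliated with a local net \cite{DSW86,BY90}. One may also let the net act on a larger Hilbert space. Our counterexamples exclude all three.

3. Uniqueness of the vacuum matters. There are linear functionals on $\R[X,Y]$ which are non-negative on squares but are not given by positive measures \cite{BCJ79,Sch79}. The two multiplication operators of such a functional, regarded as constant fields, satisfy all the other axioms and have no net. Theories with a degenerate vacuum of this type go back to Borchers and Yngvason \cite{BY75}.\\

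So the problem is the following: \emph{is every Wightman field with a unique vacuum associated with a local net of von Neumann algebras?}

\subsubsection*{Motivations and earlier work}

Many sufficient conditions are known. Borchers and Zimmermann \cite{BZ64} proved that if the vacuum $\Omega$ is an analytic vector for each $\phi(f)$ with $f$ real and compactly supported, then these operators are essentially self-adjoint and generate a local net. Driessler and Fr\"ohlich \cite{DF77} obtained a net from linear energy bounds. Further criteria are given in \cite{BW75,DSW86,Buc90,BY90}, and \cite{BY92} is a survey. For chiral conformal fields the question appears as the conjecture that simple unitary vertex operator algebras (VOAs) are strongly local \cite{CKLW18}. A recent preprint \cite{OAI26} obtains a conformal net from every simple unitary strongly rational VOA.

Each of these results assumes more than the Wightman axioms. To our knowledge it was not known, in any space-time dimension $d\geq2$, whether an additional assumption is needed once the vacuum is unique.

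Our obstruction is related to an idea of Gui \cite{Gui19a,Gui19b}. To show that a sesquilinear form defined by four-point functions of intertwining operators is positive, he smears the operators and proves that they commute strongly with local von Neumann algebras. Strong commutativity then yields an inequality between correlation functions for which no algebraic proof was available. Our argument runs in the opposite direction. We take an inequality that any net would force on the correlation functions, and we use smeared intertwining operators to build a Wightman field that violates it.

\subsubsection*{A glance at the results}

Let $f,g$ be real test functions with spacelike separated supports, and put $A=\phi(f)$, $B=\phi(g)$. If there is a net, then $A$ and $B$ have a joint probability distribution in the vacuum (theorem \ref{positivity}). The inequality of arithmetic and geometric means then gives
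\begin{align}
3\|A^2B\Omega\|^2\leq\|A^3B\Omega\|^2+\|A^2B^2\Omega\|^2+\|A\Omega\|^2.\label{main}
\end{align}
We prove two results on two-dimensional Minkowski space.

The first is theorem \ref{thmA}. \emph{For every $s>1$ there is a hermitian scalar Wightman field with a unique vacuum which violates \eqref{main} for some such $f,g$, and which satisfies $\|\phi(h)^n\Omega\|\leq C_h^n(n!)^s$ for every test function $h$.} This answers the question above in the negative. For $s=1$ the bound says that $\Omega$ is analytic, so the exponent in the theorem of Borchers and Zimmermann cannot be raised.

The second is theorem \ref{thmB}. Fix bounds on the orders of the $n$-point functions. The theories obeying these bounds form a complete metric space. \emph{A generic point of this space has a unique vacuum, and there is no pair of non-empty open spacelike separated regions whose fields are affiliated with commuting von Neumann algebras.} Even the free field is a limit of such theories.

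We do not settle the question in dimension $d\geq3$. Both constructions use scalar fields whose truncated two-point function is almost constant over a long range of distances, whereas for $d\geq3$ the K\"all\'en--Lehmann representation forces it to fall off at least like $|x|^{2-d}$. Nor do we decide whether a counterexample can have a mass gap, polynomial energy bounds, or conformal symmetry.

\subsubsection*{Smearing over the charge}

The difficulty is to keep the defect of the constant fields $X,Y$ while making the vacuum unique. Consider the fields $e^{iq\varphi}$ of the massless free boson. Each is a product of a chiral and an anti-chiral intertwining operator of the Heisenberg VOA. We smear them over the charge $q$ as well as over space-time. The resulting local fields act on a direct integral of charged sectors in which the neutral sector has measure zero, so there is no invariant vector at all. This remains true after the fields are multiplied by $X$ and $Y$. We then take this Hilbert space as the one-particle space of a Fock space. The Fock vacuum is the only invariant vector, and the second quantized field is still local.

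\subsubsection*{Outline of this paper}

Chapter 1 recalls the axioms and derives the obstruction. Chapter 2 contains the explicit counterexample, and chapter 3 the genericity theorem. These two chapters are independent of each other. Three technical proofs are placed in the appendices.

From field theory we use without proof only the standard facts listed in section \ref{axioms} and Wick's theorem. Several other ingredients are known, and we prove them in the form we need. The relation between strong commutativity and positivity on non-negative polynomials is due to Powers \cite{Pow74} and, for Wightman fields, to Borchers and Yngvason \cite{BY90}. The exponentials of the massless boson are classical \cite{Wig67}, and we estimate them by the method of Onsager \cite{Ons39}; see also \cite{GP77}. Exponentials of conditionally positive functionals were studied by Hegerfeldt \cite{Heg75}, and products of Wightman functions by Borchers \cite{Bor72}. The model for chapter 3 is the genericity of ergodic measures \cite{Par61}. What is new is the passage from a degenerate vacuum to a unique one with the obstruction intact.

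\subsubsection*{Notations}

\noindent
$\M=\R^2$: Minkowski space, with points $x=(x^0,x^1)$ and $x^\pm=x^0\pm x^1$. A vector $x$ is spacelike if $x^+x^-<0$.\\
$V_+=\{x:x^+>0,\ x^->0\}$, and $e=(1,0)$.\\
$\mathfrak B=\bigoplus_{n\geq0}\mathscr S(\M^n)$: the tensor algebra, with $a^*(x_1,\dots,x_n)=\overline{a(x_n,\dots,x_1)}$.\\
$\mathfrak B_+=\bigoplus_{n\geq1}\mathscr S(\M^n)$.\\
$p(f,g)=\sum p_{ml}f^{\otimes m}\otimes g^{\otimes l}\in\mathfrak B$, for a polynomial $p=\sum p_{ml}X^mY^l$.\\
$|f|_*=\sup_x(1+(x^+)^2)(1+(x^-)^2)|f(x)|$.\\
$z^*=(\overline{z_n},\dots,\overline{z_1})$, for $z=(z_1,\dots,z_n)\in(\C^2)^n$.\\
$z_S$: the subsequence of $z$ indexed by $S\subset\{1,\dots,n\}$, in increasing order.\\
$\langle\cdot|\cdot\rangle$: an inner product, linear in the first variable.\\
$C$: a positive constant that may change from line to line and does not depend on $n$.\\
A kernel is called positive if all its finite Gram matrices are positive semidefinite.

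\section{Wightman fields and local nets}\label{ch1}

\subsection{Wightman functionals}\label{axioms}

Define the tubes
$$\mathcal T_n=\{z\in(\C^2)^n:\im(z_{k+1}-z_k)\in V_+\text{ for }1\leq k<n\},\qquad \mathcal T_n^+=\{z\in\mathcal T_n:\im z_1\in V_+\}.$$
For $n=0$ both consist of the empty sequence. For $z\in\mathcal T_n$ put
$$\varpi(z)=2+\max_{k,\pm}\Big(|z^\pm_{k+1}-z^\pm_k|+\frac1{\im(z^\pm_{k+1}-z^\pm_k)}\Big),$$
with $\varpi=2$ if $n\leq1$. For a translation invariant holomorphic function $F$ on $\mathcal T_n$ and $N\geq0$, put $\|F\|_N=\sup|F|\varpi^{-N}$.

\begin{df}
A \textbf{pre-Wightman functional} is a linear functional $W$ on $\mathfrak B$ whose components $W_n$ are tempered distributions, with $W_0=1$, such that:\\
(W1) $W(a^*a)\geq0$ for all $a\in\mathfrak B$.\\
(W2) Each $W_n$ is invariant under translations and Lorentz boosts.\\
(W3) Each $W_n$ is the boundary value of a holomorphic function on $\mathcal T_n$, also written $W_n$, with $\|W_n\|_N<\infty$ for some $N$.\\
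(W4) On the set where $x_k-x_{k+1}$ is spacelike, $W_n$ is symmetric in $x_k,x_{k+1}$.
\end{df}

We omit the subscript $n$ when it is clear. The following facts are standard; see \cite{SW64} chapters 2 and 3, \cite{Jos65}, and \cite{RS75} theorem IX.16.\\

(a) If $\|F\|_N<\infty$, then $F$ has a tempered boundary value, whose value on any test function is continuous for $\|\cdot\|_N$. Condition (W3) is equivalent to the spectrum condition.

(b) A pre-Wightman functional is the sequence of vacuum expectation values of a local, Poincar\'e covariant, hermitian scalar field $\phi$ with positive energy. The field acts on a Hilbert space $\mathcal H$, with domain $\mathcal D$ spanned by the vectors $\phi(f_1)\cdots\phi(f_n)\Omega$. We write $H$ for the Hamiltonian.

(c) There are holomorphic functions $\Psi:\mathcal T_n^+\to\mathcal H$ with boundary values $\phi(x_1)\cdots\phi(x_n)\Omega$. Their values, for $n\geq0$, span a dense subspace, and
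\begin{align}
\langle\Psi(z')|\Psi(z)\rangle=W(z^*,z'),\qquad e^{-tH}\Psi(z)=\Psi(z+ite)\quad(t\geq0),\label{vectors}
\end{align}
where $ite$ is added to every $z_k$. The same holds for finitely many fields. Conversely, given (W2) and (W3), positivity of the kernel $W(z^*,z')$ on $\coprod_n\mathcal T_n^+$ implies (W1), by taking boundary values.\\

We call $W$ a \textbf{Wightman functional}, and $\phi$ a \textbf{Wightman field}, if in addition the only translation invariant vectors are the multiples of $\Omega$.

\subsection{Strong commutativity and positivity}

\begin{df}\label{weak}
Let $\mathcal K$ be a Hilbert space containing $\mathcal H$, and $\mathcal M$ a von Neumann algebra on $\mathcal K$. A symmetric operator $A:\mathcal D\to\mathcal D$ is \textbf{weakly affiliated} with $\mathcal M$ if
\begin{align}
\langle TA\xi|\eta\rangle=\langle T\xi|A\eta\rangle\qquad(T\in\mathcal M',\ \xi,\eta\in\mathcal D).\label{weakeq}
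\end{align}
Let $O_1,O_2\subset\M$ be open and spacelike separated. We say that $\phi$ \textbf{admits commuting algebras} on $O_1,O_2$ if there are commuting von Neumann algebras $\mathcal M_1,\mathcal M_2$ on some $\mathcal K\supset\mathcal H$ such that $\phi(f)$ is weakly affiliated with $\mathcal M_i$ for all real $f\in C_c^\infty(O_i)$, $i=1,2$.
\end{df}

\begin{rem}
Suppose that $A$ has a closed extension $A_1\subset A^*$ affiliated with a von Neumann algebra $\mathcal M$ on $\mathcal H$. For instance, $A_1$ may be the closure or a self-adjoint extension. Then for $T\in\mathcal M'$ we have $\langle TA\xi|\eta\rangle=\langle A_1T\xi|\eta\rangle=\langle T\xi|A\eta\rangle$. The same computation applies to a closed symmetric extension on a larger space. So a field associated with a local net in any of the senses of the introduction admits commuting algebras on every pair of spacelike separated double cones. Covariance of the net plays no role.
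\end{rem}

The next lemma is proved in section \ref{appA1}. Let $e_1$ be the first basis vector of $\C^2$.

\begin{lm}\label{dilation}
If $A$ is weakly affiliated with $\mathcal M$, there is a self-adjoint operator $\widetilde A$ on $\mathcal K\otimes\C^2$, affiliated with $\mathcal M\otimes M_2(\C)$, such that $\widetilde A(\xi\otimes e_1)=A\xi\otimes e_1$ for all $\xi\in\mathcal D$.
\end{lm}

\begin{thm}[cf. \cite{Pow74,BY90}]\label{positivity}
Suppose that $\phi$ admits commuting algebras on $O_1,O_2$. Let $f\in C_c^\infty(O_1)$ and $g\in C_c^\infty(O_2)$ be real. Then $W(p(f,g))\geq0$ for every $p\in\R[X,Y]$ that is non-negative on $\R^2$.
\end{thm}

\begin{proof}
Apply lemma \ref{dilation} to $A=\phi(f)$ and $B=\phi(g)$, using a different copy of $\C^2$ for each. We get self-adjoint operators $\widetilde A,\widetilde B$ on $\mathcal K\otimes\C^2\otimes\C^2$, affiliated with $\mathcal M_1\otimes M_2(\C)\otimes1$ and $\mathcal M_2\otimes1\otimes M_2(\C)$. These algebras commute, so $\widetilde A,\widetilde B$ have a joint spectral measure.

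On the invariant subspace $\mathcal D\otimes e_1\otimes e_1$ the two operators act as $A$ and $B$. Hence $\Omega\otimes e_1\otimes e_1$ is in the domain of every $\widetilde A^m\widetilde B^l$, and its spectral measure $\nu$ on $\R^2$ has moments $\langle A^mB^l\Omega|\Omega\rangle$. Thus $W(p(f,g))=\int p\,d\nu\geq0$.
\end{proof}

We shall apply this to
\begin{align}
p_k=X^{2k}(X^4Y^2+X^2Y^4+1-3X^2Y^2)\qquad(k=0,1,2,\dots).\label{pk}
\end{align}
These polynomials are non-negative by the inequality of arithmetic and geometric means. The case $k=1$ gives \eqref{main}.

\subsection{Positive functionals on polynomials}

\begin{lm}[cf. \cite{Mot67}]\label{motzkin}
If $a,b,c\in\R$ and $d>0$, then $X^{2k}(aX^4Y^2+bX^2Y^4+c-dX^2Y^2)$ is not a sum of squares in $\R[X,Y]$.
\end{lm}

\begin{proof}
Suppose it equals $\sum_iP_i^2$. Comparing lowest powers of $X$, we see that $P_i=X^kR_i$ for polynomials $R_i$. Extreme terms cannot cancel in a sum of real squares, so twice the Newton polygon of each $R_i$ lies in the triangle with vertices $(0,0),(4,2),(2,4)$. Hence $R_i$ is a combination of $1,XY,X^2Y,XY^2$. The coefficient of $X^2Y^2$ in $\sum R_i^2$ is then the sum of the squares of the coefficients of $XY$, and cannot equal $-d$.
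\end{proof}

A linear functional $L:\R[X,Y]\to\R$ is \textbf{positive} if $L(P^2)\geq0$ for all $P$. Without the growth bound, the following is the result of \cite{BCJ79,Sch79}. We prove it in section \ref{appA2}.

\begin{pp}\label{functional}
Let $s>1$, and suppose that $p\in\R[X,Y]$ is not a sum of squares. Then there is a positive functional $L$ with $L(1)=1$, $L(p)<0$, and
\begin{align}
|L(X^mY^l)|\leq C^{m+l}\big((m+l)!\big)^s\qquad(m,l\geq0).\label{Lgrowth}
\end{align}
\end{pp}

\section{Smeared intertwining operators with continuous charge}\label{ch2}

\subsection{Correlation functions of the charged fields}

For $\zeta\in\C^2$ with $\im\zeta^\pm\leq0$ and $\zeta^\pm\neq0$, set
$$\ell(\zeta)=\log(i\zeta^+)+\log(i\zeta^-),$$
using the principal logarithm. For $q\in\R^n$ and $z\in\mathcal T_n$ define
\begin{align}
V(q;z)=\exp\sum_{j<k}q_jq_k\,\ell(z_j-z_k).\label{V}
\end{align}
The same formula defines $V(q;x)$ for almost every $x\in\M^n$, and this is the pointwise limit from $\mathcal T_n$. When $\sum q_j=0$, \eqref{V} is the product of a chiral and an anti-chiral correlation function of Heisenberg intertwining operators with charges $q_j$. We need only the formula.

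For real $x$ we have
\begin{align}
\ell(x)=\log|x^+x^-|+\frac{i\pi}2(\operatorname{sgn}x^++\operatorname{sgn}x^-).\label{braid}
\end{align}
Thus $V$ is Poincar\'e invariant. If $x$ is spacelike the two braiding phases cancel, and $\ell(x)=\ell(-x)$. So \emph{$V(q;x)$ is unchanged when $(q_k,x_k)$ and $(q_{k+1},x_{k+1})$ are exchanged, provided that $x_k-x_{k+1}$ is spacelike.}

For $n\geq1$ and $Q\in\R$, let $\Pi_n(Q)=\{q\in\R^n:\sum q_j=Q\}$. We give it the permutation invariant measure $dq=dq_1\cdots dq_{n-1}$, which is a unit point mass when $n=1$. Write $q^*=(-q_n,\dots,-q_1)$.

\begin{pp}\label{Vpositive}
Fix $Q\in\R$. The kernel $V(q^*,q';z^*,z')$ is positive on the set $\coprod_{n\geq1}\Pi_n(Q)\times\mathcal T_n^+$ of pairs $(q,z)$.
\end{pp}

\begin{proof}
For $\zeta,\zeta'$ in the upper half plane let $\kappa(\zeta,\zeta')=-\log(i(\overline\zeta-\zeta'))$. Then
\begin{align}
V(q^*,q';z^*,z')=\overline{V(q;z)}\,V(q';z')\prod_\pm\exp\sum_{j,k}q_jq'_k\,\kappa(z_j^\pm,z_k'^\pm).\label{factor}
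\end{align}
By Frullani's formula,
\begin{align*}
\kappa_0(\zeta,\zeta')&:=\kappa(\zeta,\zeta')-\kappa(\zeta,i)-\kappa(i,\zeta')+\kappa(i,i)\\
&=\int_0^\infty\overline{(e^{ip\zeta}-e^{-p})}\,(e^{ip\zeta'}-e^{-p})\frac{dp}p,
\end{align*}
so $\kappa_0$ is a positive kernel. Put $c_\pm(q,z)=Q\sum_jq_j\kappa(i,z_j^\pm)-\frac12Q^2\kappa(i,i)$. Since $q$ and $q'$ both have total charge $Q$, each exponent in \eqref{factor} equals
$$\overline{c_\pm(q,z)}+c_\pm(q',z')+\sum_{j,k}q_jq'_k\,\kappa_0(z_j^\pm,z_k'^\pm).$$
The last term is a positive kernel in $(q,z),(q',z')$. By Schur's theorem, exponentials and products of positive kernels are positive, and the claim follows.
\end{proof}

Fix $0<\beta<1$. For $u\in\R^n$ and $x\in\M^n$ define
$$r_j(u)=\min\Big(1,\min_{k\neq j}|u_j-u_k|\Big),\qquad G_n(x)=\prod_\pm\prod_{j=1}^n\Big(\frac2{r_j(x^\pm)}\Big)^{\beta^2/2},$$
where $x^\pm=(x_1^\pm,\dots,x_n^\pm)$. The following bounds are proved in chapter \ref{appB}.

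\begin{pp}\label{bounds}
(a) If $q\in\Pi_n(0)$ and $|q_j|\leq\beta$ for all $j$, then for $z\in\mathcal T_n$,
$$|V(q;z)|\leq(2\varpi(z))^{n\beta^2},\qquad|V(q;z)|\leq G_n(\re z).$$
The second bound also holds for almost every real $z$.\\
(b) We have
$$\int_{\M^n}G_n(x)\prod_{j=1}^n\frac{dx_j}{(1+(x_j^+)^2)(1+(x_j^-)^2)}\leq C^n(n!)^{2\beta^2}.$$
\end{pp}

\subsection{Wightman fields from positive functionals}\label{construction}

\subsubsection*{Smearing over the charge}

Let $L$ be a positive functional on $\R[X,Y]$. Let $\rho_1,\rho_2$ be continuous, real, even functions on $\R$ supported in $[-\beta,\beta]$. For $q\in\R^n$ put
$$P_q=\prod_{j=1}^n\big(\rho_1(q_j)X+\rho_2(q_j)Y\big)\in\R[X,Y],$$
and define
\begin{align}
w_n(z)=\int_{\Pi_n(0)}L(P_q)\,V(q;z)\,dq\qquad(n\geq1).\label{w}
\end{align}
This is holomorphic on $\mathcal T_n$. By proposition \ref{bounds} and dominated convergence, its boundary value is the locally integrable function given by the same formula. The $w_n$ define a functional $w$ on $\mathfrak B_+$.

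\begin{pp}\label{weight}
The distributions $w_n$ satisfy (W2), (W3) and (W4), and $w_1$ is a real constant. Moreover:\\
(a) $w(a^*a)\geq0$ for all $a\in\mathfrak B_+$.\\
(b) Let $a\in C_c^\infty(\M^n)$ and $b\in C_c^\infty(\M^{n'})$ with $n,n'\geq1$, and let $b_t$ be the translate of $b$ by $(0,t)$. Then $w(a\otimes b_t)\to0$ as $t\to\infty$.\\
(c) If $L$ satisfies \eqref{Lgrowth} with exponent $s_0$, then $|w_n(f_1\otimes\cdots\otimes f_n)|\leq C^n(n!)^{s_0+2\beta^2}\prod_j|f_j|_*$.
\end{pp}

\begin{proof}
Conditions (W2) and (W4) follow from \eqref{braid}, because $L(P_q)dq$ is permutation invariant. Condition (W3) follows from proposition \ref{bounds}-(a). Clearly $w_1=L(\rho_1(0)X+\rho_2(0)Y)$.

(a) Since $\rho_1,\rho_2$ are even, $P_{(q^*,q')}=P_qP_{q'}$. So for $z\in\mathcal T_n^+$ and $z'\in\mathcal T_{n'}^+$ with $n,n'\geq1$, Fubini's theorem gives
$$w(z^*,z')=\int_\R dQ\int_{\Pi_n(Q)}dq\int_{\Pi_{n'}(Q)}dq'\;L(P_qP_{q'})\,V(q^*,q';z^*,z').$$
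The kernel $L(P_qP_{q'})$ is positive. By proposition \ref{Vpositive} and Schur's theorem, the integrand is a continuous positive kernel for each $Q$. Hence $w(z^*,z')$ is a positive kernel on $\coprod_{n\geq1}\mathcal T_n^+$. Taking boundary values gives (a).

(b) Let $(q,q')\in\Pi_{n+n'}(0)$ and $Q=\sum q'_k$. For almost all $x,x'$,
$$|V(q,q';x,x'+(0,t))|=|V(q;x)|\,|V(q';x')|\,t^{-2Q^2}(1+o(1)).$$
This tends to $0$ unless $Q=0$, and the set where $Q=0$ has measure zero in $\Pi_{n+n'}(0)$. For large $t$ we have $G_{n+n'}(x,x'+(0,t))=G_n(x)G_{n'}(x')$ on the support of $a\otimes b$. So dominated convergence applies.

(c) Expanding $P_q$ into $2^n$ terms gives $\int_{\Pi_n(0)}|L(P_q)|dq\leq C^n(n!)^{s_0}$. Now use proposition \ref{bounds}.
\end{proof}

\subsubsection*{Second quantization}

For $\lambda>0$ define $W_0=1$ and
\begin{align}
W_n(z)=\sum_\pi\prod_{S\in\pi}\lambda\,w(z_S),\label{exp}
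\end{align}
where $\pi$ runs through the partitions of $\{1,\dots,n\}$ into non-empty blocks.

\begin{pp}\label{poisson}
$W$ is a Wightman functional. If $L$ satisfies \eqref{Lgrowth} with exponent $s_0>1$, and $s\geq s_0+2\beta^2$, then $\|\phi(h)^n\Omega\|\leq(C|h|_*)^n(n!)^s$ for all $h\in\mathscr S(\M)$.
\end{pp}

\begin{proof}
Conditions (W2)--(W4) pass from $w$ to $W$. For (W1) we use the usual Fock space realization of a compound Poisson process (cf. \cite{Heg75,Par92}).

Let $\mathcal E$ be the quotient of $\mathfrak B_+$ by the null vectors of the form $\langle a|b\rangle=\lambda w(b^*a)$, and write $[a]$ for the class of $a$. By the Cauchy--Schwarz inequality, $\Lambda(f)[a]=[f\otimes a]$ is a well-defined operator on $\mathcal E$. Its formal adjoint is $\Lambda(\overline f)$. On the algebraic symmetric Fock space over $\mathcal E$ put
$$\Phi(f)=\mathbf a^\dagger([f])+\mathbf a([\overline f])+d\Gamma(\Lambda(f))+\lambda w_1(f),$$
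where $\mathbf a^\dagger$ and $\mathbf a$ are the creation and annihilation operators. The formal adjoint of $\Phi(f)$ is $\Phi(\overline f)$.

Expand the vacuum expectation value of $\Phi(f_1)\cdots\Phi(f_n)$. In each non-zero term, every particle is created by some factor $j_r$, acted on by factors $j_{r-1},\dots,j_2$, and annihilated by a factor $j_1$, where $j_1<\dots<j_r$. It contributes $\lambda w(f_{j_1}\otimes\cdots\otimes f_{j_r})$. Each remaining factor contributes $\lambda w_1(f_j)$. The sum is therefore $W_n(f_1\otimes\cdots\otimes f_n)$. This proves (W1) on algebraic tensors, and hence on $\mathfrak B$ by continuity.

For compactly supported $a,b$, proposition \ref{weight}-(b) shows that in $W(a^*\otimes b_t)$ every partition with a block meeting both groups of variables contributes $o(1)$. So $W(a^*\otimes b_t)\to\overline{W(a)}W(b)$. The translation by $(0,t)$ therefore converges weakly to the projection onto $\C\Omega$, and the vacuum is unique.

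Finally, $\prod_{S\in\pi}|S|!\leq n!$ for every $\pi$. Also $\sum_\pi\prod_{S\in\pi}|S|!\leq2^nn!$, because every partition into ordered blocks can be obtained by cutting a permutation into segments. Hence $\sum_\pi\prod_{S\in\pi}(|S|!)^s\leq2^n(n!)^s$, and proposition \ref{weight}-(c) gives
$$|W_n(f_1\otimes\cdots\otimes f_n)|\leq C^n(n!)^s\prod_j|f_j|_*.$$
Apply this to $W_{2n}(\overline h^{\otimes n}\otimes h^{\otimes n})$ and use $(2n)!\leq4^n(n!)^2$.
\end{proof}

\subsection{A Wightman field without a local net}

\begin{thm}\label{thmA}
Let $O_1,O_2\subset\M$ be non-empty, open and spacelike separated, and let $s>1$. There is a hermitian scalar Wightman field $\phi$ on $\M$ with the following properties.\\
(a) $\|\phi(h)^n\Omega\|\leq(C|h|_*)^n(n!)^s$ for all $h\in\mathscr S(\M)$ and all $n$.\\
(b) Inequality \eqref{main} fails for some real $f\in C_c^\infty(O_1)$ and $g\in C_c^\infty(O_2)$.\\
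Consequently $\phi$ does not admit commuting algebras on $O_1,O_2$, and it is not associated with any local net.
\end{thm}

\begin{proof}
Shrinking $O_1,O_2$, we may assume that they are double cones.\\

Step 1. We choose $L$. Fix $s_0>1$ and $0<\beta<1$ with $s_0+2\beta^2\leq s$, and set $\alpha=\beta/2$. Choose real $f\in C_c^\infty(O_1)$ and $g_0\in C_c^\infty(O_2)$ with
$$\int f=1,\qquad\int g_0=0,\qquad g_0\neq0.$$
Let $\tau(y)=\max(1-|y|,0)$. Define $b_0=1$ and
$$b_l=\sum_{k\in\{\pm1\}^l,\ \sum k_j=0}\ \int V(\alpha k;x)\,g_0^{\otimes l}(x)\,dx\quad(l=2,4),\qquad c_n=\int_{\Pi_n(0)}\prod_j\tau(y_j)\,dy.$$
We have $c_n>0$. The numbers $b_l$ are real, since complex conjugation of $V$ reverses the order of its arguments. Moreover $b_2>0$. Indeed,
$$e^{-\alpha^2\ell(x)}=\Gamma(\alpha^2)^{-2}\int_0^\infty\!\!\int_0^\infty e^{-i(p_+x^++p_-x^-)}(p_+p_-)^{\alpha^2-1}dp_+dp_-$$
as distributions, and the Fourier transform of $g_0$ is a non-zero entire function.

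By lemma \ref{motzkin}, the polynomial
$$\widetilde p=X^2\big(c_8b_2X^4Y^2+c_8b_4X^2Y^4+c_2-3c_6b_2X^2Y^2\big)$$
is not a sum of squares. By proposition \ref{functional} there is a positive functional $L$ with $L(\widetilde p)<0$ which satisfies \eqref{Lgrowth} with exponent $s_0$.\\

Step 2. We choose $\rho_1$ and $\rho_2$. For $\delta>0$ and $0<\varepsilon<\alpha/8$ put
$$\rho_1(q)=\varepsilon^{-1}\tau(q/\varepsilon),\qquad\rho_2(q)=\delta\big(\rho_1(q-\alpha)+\rho_1(q+\alpha)\big),\qquad g=g_0/\delta.$$
Let $1\leq n\leq8$. In \eqref{w} substitute $q=\alpha k+\varepsilon y$, with $k\in\{0,\pm1\}^n$ and $|y_j|\leq1$. As $8\varepsilon<\alpha$, the condition $\sum q_j=0$ is equivalent to $\sum k_j=\sum y_j=0$. Writing $|k|=\sum|k_j|$, we get
$$\varepsilon w_n(x)=\sum_{k:\,\sum k_j=0}\delta^{|k|}L(X^{n-|k|}Y^{|k|})\int_{\Pi_n(0)}\prod_j\tau(y_j)\,V(\alpha k+\varepsilon y;x)\,dy.$$
By proposition \ref{bounds} and dominated convergence, the integral converges as a distribution to $c_nV(\alpha k;x)$ when $\varepsilon\to0$.

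Apply the limit to $f^{\otimes m}\otimes g^{\otimes l}$, where $m+l=n$ and $l\in\{0,2,4\}$. If $k_j=0$, then $V(\alpha k;x)$ does not depend on $x_j$. Since $\int g_0=0$, only terms with $k_j\neq0$ for all $j>m$ survive. These terms carry the factor $\delta^{|k|-l}$. So as $\delta\to0$, only those with $k_1=\dots=k_m=0$ remain, and
$$\lim_{\delta\to0}\lim_{\varepsilon\to0}\varepsilon\,w(f^{\otimes m}\otimes g^{\otimes l})=c_{m+l}\,b_l\,L(X^mY^l).$$
Summing over the four monomials of $p_1$ gives
$$\lim_{\delta\to0}\lim_{\varepsilon\to0}\varepsilon\,w(p_1(f,g))=L(\widetilde p)<0.$$
The number $w(p_1(f,g))$ is real by locality and proposition \ref{weight}-(a). Fix $\delta$ and $\varepsilon$ for which it is negative.\\

Step 3. We choose $\lambda$. Since $p_1$ has no constant term, \eqref{exp} gives
$$W(p_1(f,g))=\lambda\,w(p_1(f,g))+O(\lambda^2).$$
This is negative for small $\lambda>0$, which proves (b). By proposition \ref{poisson}, $W$ is a Wightman functional and (a) holds. The last assertion follows from theorem \ref{positivity}.
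\end{proof}

\section{Generic Wightman fields}\label{ch3}

\subsection{Spaces of pre-Wightman functionals}

An \textbf{order sequence} is a sequence $\mathbf N=(N_n)_{n\geq0}$ of non-negative numbers with $N_m+N_n\leq N_{m+n}$. Let $\mathfrak X_{\mathbf N}$ be the set of pre-Wightman functionals $W$ such that
$$\|W_n\|_{N_n+\varepsilon}<\infty\qquad\text{for all }n\text{ and all }\varepsilon>0.$$
We give it the topology defined by these seminorms, of which countably many suffice. By fact (a) of section \ref{axioms}, the map $W\mapsto W(a)$ is continuous for each $a\in\mathfrak B$, and (W1), (W2), (W4) are closed conditions. So $\mathfrak X_{\mathbf N}$ is a closed convex subset of a Fr\'echet space, and Baire's theorem applies to it.

Every pre-Wightman functional lies in some $\mathfrak X_{\mathbf N}$, as one sees by choosing $N_1,N_2,\dots$ successively. The massive free field lies in all of them, by \eqref{slow} below.

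\begin{thm}\label{thmB}
Each $\mathfrak X_{\mathbf N}$ contains a dense $G_\delta$ set of functionals $W$ with the following properties.\\
(a) The vacuum is unique, so that $W$ is a Wightman functional.\\
(b) The field of $W$ does not admit commuting algebras on any pair of non-empty open spacelike separated sets.
\end{thm}

\begin{co}
For every hermitian scalar Wightman field on $\M$ there is a sequence of Wightman fields, none associated with a local net, whose $n$-point functions converge to those of the given field as tempered distributions, for every $n$.
\end{co}

\subsection{Slowly varying fields and uniqueness of the vacuum}

Let $W\in\mathfrak X_{\mathbf N}$, and let $E_0$ be the projection onto $\ker H$. For $n\geq1$ and $z\in\mathcal T_n^+$ put
$$D_W(z)=\|E_0\Psi(z)-W(z)\Omega\|^2.$$
The numbers $\|e^{-tH}\Psi(z)\|$ decrease to $\|E_0\Psi(z)\|$ as $t\to\infty$. So by \eqref{vectors},
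\begin{align}
D_W(z)=\inf_{t>0}W\big((z+ite)^*,z+ite\big)-|W(z)|^2,\label{defect}
\end{align}
and the infimum is also the limit as $t\to\infty$.

\begin{pp}\label{cluster}
For every $z\in\mathcal T_n^+$ and $\eta>0$, the set $\{W:D_W(z)<\eta\}$ is open and dense in $\mathfrak X_{\mathbf N}$.
\end{pp}

The idea is to replace $\phi$ by $\sum_{k=1}^K\sigma_k\phi_k$. Here the $\phi_k$ are independent copies of $\phi$, and the fields $\sigma_k$ approximately select one copy, with the selection changing only over very large distances.

\begin{proof}
By \eqref{defect}, $W\mapsto D_W(z)$ is an infimum of continuous functions, so the set is open. To prove density, fix $W\in\mathfrak X_{\mathbf N}$ and an integer $K$ with $D_W(z)/K<\eta$.\\

Step 1. We construct the fields $\sigma_k$. For $0<m\leq1/2$ let $\chi_m$ be the free field of mass $m$, normalized so that its two-point function is $\Delta_m(\zeta_1-\zeta_2)$, where
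$$\Delta_m(\xi)=\frac{K_0\big(m\sqrt{i\xi^+}\sqrt{i\xi^-}\big)}{|\log m|}.$$
Here $K_0$ is the modified Bessel function. On the right half plane, $K_0(v)+\log|v|$ is bounded for $|v|\leq1$, and $K_0(v)$ is bounded for $|v|\geq1$. Therefore $\big|K_0(mv)-|\log m|\big|\leq C+2\big|\log|v|\big|$. It follows that
\begin{align}
|\Delta_m(\zeta_a-\zeta_b)-1|\leq C_r\frac{\log\varpi(\zeta)}{|\log m|}\qquad(\zeta\in\mathcal T_r,\ a<b).\label{slow}
\end{align}

Let $F_1,\dots,F_K$ be real polynomials. Expand them in the Hermite polynomials of a standard Gaussian variable $\gamma$, as $F_k=\sum_la_{kl}\mathrm{He}_l$. Put $\sigma_k=\sum_la_{kl}:\!\chi_m^l\!:$. For $j=(j_1,\dots,j_r)\in\{1,\dots,K\}^r$, let $S^j$ be the correlation function of $\sigma_{j_1},\dots,\sigma_{j_r}$.

By Wick's theorem, $S^j$ is a polynomial in the $\Delta_m(\zeta_a-\zeta_b)$ with coefficients independent of $m$. If all the $\Delta_m$ are replaced by $1$, it takes the value
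$$s^j=\mathbb E\big[F_{j_1}(\gamma)\cdots F_{j_r}(\gamma)\big].$$
Hence \eqref{slow} gives
\begin{align}
\|S^j\|_\varepsilon<\infty,\qquad\lim_{m\to0}\|S^j-s^j\|_\varepsilon=0\qquad(\varepsilon>0).\label{limit1}
\end{align}

Partition $\R$ into $K$ intervals of Gaussian measure $1/K$. Polynomials are dense in the Gaussian $L^p$ spaces for $p<\infty$. So we can let $F=(F_1,\dots,F_K)$ run through a sequence that converges in all these spaces to the indicator functions of the intervals. Along this sequence, for $r\geq1$,
\begin{align}
s^j\to1/K\ \text{ if }j_1=\dots=j_r,\qquad s^j\to0\ \text{ otherwise}.\label{limit2}
\end{align}

Step 2. Let $\phi_1,\dots,\phi_K$ be the copies of $\phi$ on $\mathcal H^{\otimes K}$. The correlation function of $\phi_{j_1},\dots,\phi_{j_r}$ is
$$W^j(\zeta)=\prod_{k=1}^KW(\zeta_{\{a:j_a=k\}}).$$
Define $W'_0=1$ and $W'_r=\sum_jS^jW^j$ on $\mathcal T_r$. We check that $W'\in\mathfrak X_{\mathbf N}$.

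For $I\subset\{1,\dots,r\}$ we have $\varpi(\zeta_I)\leq C_r\varpi(\zeta)$. Since $\mathbf N$ is superadditive, $\|W^j\|_{N_r+\varepsilon}<\infty$ for all $\varepsilon>0$. By \eqref{limit1} the same holds for $W'_r$. Invariance is clear. By fact (c), each of the families $S^j$ and $W^j$ defines a positive kernel on the set of pairs $(j,\zeta)$ with $\zeta\in\mathcal T_r^+$, $r\geq0$. Their product is positive by Schur's theorem, and summing over the indices gives (W1).

For (W4), replace $\Delta_m$ in $S^j$ by its convolution with an even smooth probability density supported in a disc of radius $\delta$, and call the result $S^{j,\delta}$. This function and all its derivatives are bounded up to the boundary of the tube. So the boundary value of $S^{j,\delta}W^j$ is the ordinary product of a smooth function and a distribution. On a compact set where $x_a-x_{a+1}$ is spacelike, both factors are invariant under exchanging $(j_a,x_a)$ with $(j_{a+1},x_{a+1})$ once $\delta$ is small. By Cauchy's estimates, $S^{j,\delta}\to S^j$ in $\|\cdot\|_N$ for large $N$. Fact (a) now gives (W4) for $W'$.\\

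Step 3. Let first $m\to0$, and then let $F$ run through the sequence of step 1. By \eqref{limit1} and \eqref{limit2}, in this iterated limit $W'_r\to W_r$ in every norm $\|\cdot\|_{N_r+\varepsilon}$.

It remains to compute $D_{W'}(z)$ from \eqref{defect}. As $t\to\infty$, every $\Delta_m$ that joins a point of $(z+ite)^*$ to a point of $z+ite$ tends to $0$. So the correlation functions of the $\sigma_k$ factorize in the limit. Let $\Psi^j(z)\in\mathcal H^{\otimes K}$ be the vectors of fact (c) for $\phi_{j_1},\dots,\phi_{j_n}$. Since $(e^{-tH})^{\otimes K}\to E_0^{\otimes K}$ strongly, we obtain
$$D_{W'}(z)=\Big\|\sum_jS^j(z)\,E_0^{\otimes K}\Psi^j(z)\Big\|^2-|W'(z)|^2.$$
In the iterated limit, the vector inside the norm tends to
$$\frac1K\sum_{k=1}^K\Omega^{\otimes(k-1)}\otimes E_0\Psi(z)\otimes\Omega^{\otimes(K-k)}.$$
Write $E_0\Psi(z)=W(z)\Omega+\xi$, where $\xi\perp\Omega$ and $\|\xi\|^2=D_W(z)$. The squared norm of the last vector is then $|W(z)|^2+D_W(z)/K$. So $D_{W'}(z)\to D_W(z)/K<\eta$, and density follows.
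\end{proof}

\subsection{Generic failure of strong commutativity}

Let $O_1,O_2$ be non-empty, open and spacelike separated. Let $\mathfrak U(O_1,O_2)$ be the set of $W\in\mathfrak X_{\mathbf N}$ such that $W(p_k(f,g))<0$ for some $k$ and some real $f\in C_c^\infty(O_1)$, $g\in C_c^\infty(O_2)$. Note that $W(p_k(f,g))$ is real by (W1) and (W4).

\begin{pp}\label{bad}
$\mathfrak U(O_1,O_2)$ is open and dense in $\mathfrak X_{\mathbf N}$.
\end{pp}

\begin{proof}
Openness is clear. Fix $W\in\mathfrak X_{\mathbf N}$ and a basic neighborhood of $W$. Choose $k\geq1$ so large that the neighborhood restricts only the components $W_n$ with $n\leq2k-2$.

Let $\chi=\chi_m$ for a fixed $m$. Choose a real $f_0\in C_c^\infty(O_1)$ with $\int f_0=1$, and a real $g_0\in C_c^\infty(O_2)$ with $\|\chi(g_0)\Omega\|=1$. For $g_0$ one can take a multiple of a non-negative function with small support. Put
$$f=f_0+m^{-2}\Box f_0,\qquad g=-m^{-2}\Box g_0.$$
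The equation $(\Box+m^2)\chi=0$ gives $\chi(f)=0$ and $\chi(g)=\chi(g_0)$. Also $\int f=1$ and $\int g=0$.

By lemma \ref{motzkin} and proposition \ref{functional}, there is a positive functional $L$ with $L(1)=1$ and
$$c:=-L\big(X^{2k}(X^4Y^2+3X^2Y^4+1-3X^2Y^2)\big)>0.$$
Equip $\C[X,Y]$ with the semidefinite form given by $L$, and tensor it with the domain of $\chi$. On this space consider the hermitian field $\psi(x)=X+Y\chi(x)$. Its correlation functions in the vector $1\otimes\Omega$ are
$$W_n^\psi(z)=\sum_{S\subset\{1,\dots,n\}}L(X^{n-|S|}Y^{|S|})\,W^\chi(z_S),$$
where $W^\chi$ is the functional of $\chi$. They form a pre-Wightman functional, which lies in $\mathfrak X_{\mathbf N}$ by \eqref{slow}. We have $\psi(f)=X$ and $\psi(g)=Y\chi(g_0)$, and $\chi(g_0)$ is standard Gaussian in the vacuum. Hence $W^\psi(p_k(f,g))=-c$.

For $R>1$, form the following convex combination of $W$ and the functional of $R\psi$:
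$$W_n^{(R)}=(1-R^{1-2k})W_n+R^{1-2k}R^nW_n^\psi.$$
If $n\leq2k-2$, then $W_n^{(R)}\to W_n$ as $R\to\infty$. Every monomial of $p_k$ has degree at least $2k$, so
$$W^{(R)}\big(p_k(f/R,g/R)\big)=O(R^{-2k})-cR^{1-2k}.$$
For large $R$, therefore, $W^{(R)}$ lies both in the given neighborhood and in $\mathfrak U(O_1,O_2)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmB}]
Let $Z$ be a countable dense subset of $\coprod_{n\geq1}\mathcal T_n^+$. Intersect the sets $\{W:D_W(z)<1/l\}$, for $z\in Z$ and $l=1,2,\dots$, with the sets $\mathfrak U(O_1,O_2)$, for spacelike separated open discs with rational centers and radii. By propositions \ref{cluster} and \ref{bad} and Baire's theorem, the intersection is a dense $G_\delta$.

Let $W$ belong to it. Then $E_0\Psi(z)\in\C\Omega$ for all $z\in Z$, so $\ker H=\C\Omega$ by fact (c). This proves (a). Any two non-empty open spacelike separated sets contain a pair of discs as above, so (b) follows from theorem \ref{positivity}.
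\end{proof}

\appendix

\section{Appendix for chapter \ref{ch1}}

\subsection{Self-adjoint extensions affiliated with a von Neumann algebra}\label{appA1}

\begin{proof}[Proof of lemma \ref{dilation}]
Let $\mathcal D_1$ be the linear span of $\mathcal M'\mathcal D$. For $T_i,T\in\mathcal M'$ and $\xi_i,\eta\in\mathcal D$, relation \eqref{weakeq} gives
$$\Big\langle\sum_iT_iA\xi_i\Big|T\eta\Big\rangle=\Big\langle\sum_iT_i\xi_i\Big|TA\eta\Big\rangle.$$
If $\sum T_i\xi_i=0$, then $\sum T_iA\xi_i$ lies in $\mathcal D_1$ and is orthogonal to $\mathcal D_1$, so it vanishes. Thus $\sum T_i\xi_i\mapsto\sum T_iA\xi_i$ is a well-defined symmetric operator on $\mathcal D_1$.

Extend it by zero on $\mathcal D_1^\perp$, and let $A_1$ be the closure. Then $A_1$ is a densely defined closed symmetric extension of $A$. It commutes with the unitaries of $\mathcal M'$, so its Cayley transform is a partial isometry $v\in\mathcal M$. The Cayley transform of $-A_1$ is $v^*$. The operator
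$$U=\begin{pmatrix}v&1-vv^*\\1-v^*v&v^*\end{pmatrix}\in\mathcal M\otimes M_2(\C)$$
is unitary, and it agrees with $v\oplus v^*$ on the initial space of $v\oplus v^*$. In particular the range of $1-U$ contains the dense domain of $A_1\oplus(-A_1)$. So $U$ is the Cayley transform of a self-adjoint extension $\widetilde A$ of $A_1\oplus(-A_1)$, which has the required properties.
\end{proof}

\subsection{Sums of squares in a weighted $L^1$ space}\label{appA2}

\begin{proof}[Proof of proposition \ref{functional}]
Let $\theta=1/s<1$, and let $d\mu=e^{-|x|^\theta-|y|^\theta}dx\,dy$ on $\R^2$.\\

Step 1. We claim that every polynomial $P$ in two variables satisfies
\begin{align}
|P(\zeta)|^2\leq Ce^{C|\zeta|^\theta}\int|P|^2d\mu\qquad(\zeta\in\C^2),\label{krein}
\end{align}
with $C$ independent of $P$. This is a classical estimate from weighted polynomial approximation (cf. \cite{Koo88} chapter VI). It suffices to prove the one-variable version and apply it twice.

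Let $P\neq0$ be a polynomial in one variable, and put $J=\int_\R|P(t)|^2e^{-|t|^\theta}dt$. For non-real $\zeta$ let $k_\zeta$ be the Poisson kernel, so that $k_\zeta\leq1/|\im\zeta|$. Since $\theta<1$, we have $\int k_\zeta(t)|t|^\theta dt\leq C|\zeta|^\theta$. The Poisson inequality and Jensen's inequality give
\begin{align*}
\log|P(\zeta)|^2&\leq\int k_\zeta(t)\log\big(|P(t)|^2e^{-|t|^\theta}\big)dt+\int k_\zeta(t)|t|^\theta dt\\
&\leq\log J-\log|\im\zeta|+C|\zeta|^\theta.
\end{align*}
Average this over a circle of radius $1$ about an arbitrary point. The left side is subharmonic, and the average of $-\log|\im\zeta|$ is bounded above independently of the center. This proves the claim.\\

Step 2. We show that $p$ is not in the $L^1(\mu)$-closure of the cone of sums of squares. Suppose that $\sum_iP_{\nu,i}^2\to p$ in $L^1(\mu)$ as $\nu\to\infty$, and put
$$\mathcal G_\nu(\zeta,\zeta')=\sum_iP_{\nu,i}(\zeta)P_{\nu,i}(\zeta').$$
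By \eqref{krein} and the Cauchy--Schwarz inequality, $|\mathcal G_\nu(\zeta,\zeta')|\leq Ce^{C|\zeta|^\theta+C|\zeta'|^\theta}$ uniformly in $\nu$. A subsequence therefore converges locally uniformly to an entire function $\mathcal G$ on $\C^4$ with the same bound. On real points $\mathcal G$ is a real positive kernel with $\mathcal G(u,u)=p(u)$. Hence $|\mathcal G(u,u')|^2\leq p(u)p(u')$ for $u,u'\in\R^2$.

An entire function of one variable that has order less than $1$ and is $O(|t|^D)$ on the real line is a polynomial of degree at most $D$. This follows from the Phragm\'en--Lindel\"of principle in the two half planes and Liouville's theorem. Apply it to each variable of $\mathcal G$, keeping the other three real. The derivative of order $\deg p+1$ in each variable then vanishes on $\R^4$, so $\mathcal G$ is a polynomial.

Since $\mathcal G$ is a positive kernel, its matrix of coefficients in the monomials of $u$ and $u'$ is positive semidefinite. Diagonalizing this matrix writes $p(u)=\mathcal G(u,u)$ as a sum of squares, contrary to the hypothesis.\\

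Step 3. By the Hahn--Banach theorem there is a real $h\in L^\infty(\mu)$ such that $L(P)=\int Ph\,d\mu$ is non-negative on squares and $L(p)<0$. Since $L(p)^2\leq L(1)L(p^2)$, we have $L(1)>0$, and we may normalize $L(1)=1$. Finally, Stirling's formula gives
$$\int_\R|t|^me^{-|t|^\theta}dt=2s\,\Gamma(s(m+1))\leq C^{m+1}(m!)^s,$$
which implies \eqref{Lgrowth}.
\end{proof}

\section{Appendix for chapter \ref{ch2}}\label{appB}

\begin{proof}[Proof of proposition \ref{bounds}]
(a) Let $\zeta_1,\dots,\zeta_n\in\C$ be distinct, and let $0<r_j\leq1$ satisfy $r_j\leq|\zeta_j-\zeta_k|$ for all $k\neq j$. Spread the charge $q_j$ uniformly over the circle of radius $r_j/2$ about $\zeta_j$. The resulting signed measure has total mass zero, so its logarithmic energy is non-negative. The open discs are disjoint, so by the mean value property this says that
$$-2\sum_{j<k}q_jq_k\log|\zeta_j-\zeta_k|-\sum_jq_j^2\log(r_j/2)\geq0.$$
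Hence
$$\prod_{j<k}|\zeta_j-\zeta_k|^{q_jq_k}\leq\prod_j(2/r_j)^{\beta^2/2}.$$
Now $|V(q;z)|$ is the product of two such expressions, with $\zeta_j=z_j^+$ and with $\zeta_j=z_j^-$. Taking $r_j=1/\varpi(z)$ gives the first bound. Taking $r_j=r_j(\re z^\pm)$ gives the second, which is trivial if one of these numbers vanishes.\\

(b) The integral factorizes in the coordinates $x^\pm$. So it suffices to show, for independent standard Cauchy variables $u_1,\dots,u_n$, that
\begin{align}
\mathbb E\prod_jr_j(u)^{-\beta^2/2}\leq C^n(n!)^{\beta^2}.\label{cauchy}
\end{align}
Arrange the points in increasing order. Let $g$ be the product of the $n-1$ gaps between neighbors, each gap $a$ being replaced by $\min(1,a)$. Each $r_j$ is at least the product of the truncated gaps adjacent to $u_j$. Therefore $\prod_jr_j\geq g^2$.

Put $d_j=\min(1,\min_{k<j}|u_j-u_k|)$, and insert the points in the order $u_1,u_2,\dots$. If $u_j$ falls outside the interval spanned by the earlier points, then $g$ is multiplied by $d_j$. If it splits a gap into parts $a\leq b$, then $g$ is multiplied by
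$$\frac{\min(1,a)\min(1,b)}{\min(1,a+b)}\geq\frac{d_j}2.$$
So $g\geq2^{-n}\prod_jd_j$, and $\prod_jr_j^{-\beta^2/2}\leq2^n\prod_jd_j^{-\beta^2}$.

The Cauchy density is at most $1$. Given $u_1,\dots,u_{j-1}$, the probability that $d_j<t$ is therefore at most $2jt$. It follows that
$$\mathbb E\big[d_j^{-\beta^2}\,\big|\,u_1,\dots,u_{j-1}\big]\leq\int_0^1\Big(\frac t{2j}\Big)^{-\beta^2}dt=\frac{(2j)^{\beta^2}}{1-\beta^2}.$$
Integrating successively over $u_n,\dots,u_1$ gives \eqref{cauchy}.
\end{proof}

\end{document}
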